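\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\bf The principal eigenvalue of an elliptic operator with large polynomial advection: non-convergence and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}
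\maketitle

\begin{abstract}
We ask whether the principal eigenvalue of $-\Delta-Ab\cdot\nabla+V$ must have a limit as $A\to\infty$ when the drift $b$ is real-analytic. This is true in one dimension, and the known counterexample to convergence uses a drift with infinitely many oscillations. We show that it is false in higher dimensions. The eigenvalue can stay bounded without converging for a trigonometric polynomial drift on the two-torus, for an analytic incompressible drift under Neumann or Robin conditions, and for a polynomial drift under the Neumann condition in any smooth bounded domain of dimension at least three. For the same polynomial drift, the Dirichlet and Robin eigenvalues with $V=0$ have lower limit zero and upper limit infinity. Each statement holds for almost every member of a one-parameter family of drifts. As an application, persistence and extinction in a logistic model alternate infinitely often as the advection rate grows. The proofs use super- and sub-solutions built from correctors along closed orbits.

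\medskip\noindent{\em Key words:} Principal eigenvalue; Large advection; Polynomial vector field; Non-convergence; Super- and sub-solutions; Persistence.

\medskip\noindent{\em AMS subject classifications:} 35P15, 35B25, 35J25, 35K57, 37E35
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}
A principal eigenvalue decides whether a population carried by a current can maintain itself, and how fast a solute leaves a stirred vessel. For this reason its behavior under strong advection has been studied for elliptic, time-periodic and age-structured operators (see \cite{BHN,CL,DEF,KPZ,LLPZ,LLZ,PZhang,PZhao,PZhou}). The usual aim is to identify a limit, which then predicts the outcome for all sufficiently strong currents. The present paper concerns the existence of that limit.

We consider the eigenvalue problem
\begin{equation}\label{eig}
\begin{cases}
-\Delta\varphi-Ab(x)\cdot\nabla\varphi+V(x)\varphi=\lambda\varphi,& x\in\Omega,\\
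\cB\varphi=0,& x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega$ is a smooth bounded domain in $\R^n$ with outer normal $\nu$, the constant $A>0$ is the advection rate, $b$ is a smooth vector field, and $V$ is H\"older continuous on $\overline\Omega$. Either $\cB\varphi=\varphi$, or $\cB\varphi=\partial_\nu\varphi+\beta\varphi$ with a smooth function $\beta\ge0$. We also allow $\Omega$ to be the flat torus $\T^2=(\R/2\pi\Z)^2$, with no boundary condition. The principal eigenvalue is denoted by $\lambda(A)$.

For divergence-free $b$, Berestycki, Hamel and Nadirashvili \cite{BHN} proved a dichotomy in the Dirichlet case: $\lambda(A)$ has a finite limit if $b$ has a nonzero first integral in $H^1_0(\Omega)$, and tends to infinity otherwise. They also proved convergence in the periodic case, and in the Neumann case when $b\cdot\nu=0$. They asked when $\lambda(A)$ is bounded under Robin conditions, and whether boundedness implies convergence; see the accounts in \cite{BXZZ,PZhang}. Liu and Lou \cite{LL} settled this for incompressible flows tangent to the boundary.

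Beyond incompressible flows, the limit was found by Chen and Lou \cite{CL} for non-degenerate gradient fields, and by Liu, Lou and Zhou \cite{LLZ} for a class of planar fields. In one dimension, Peng and Zhou \cite{PZhou} and Peng and Zhang \cite{PZhang} determined it whenever $b$ changes sign finitely often. In the opposite direction, Bai, Xu, Zhang and Zhou \cite{BXZZ} constructed a radial gradient field for which the Neumann eigenvalue has no limit. Their field vanishes on an open set and oscillates infinitely often near the boundary of that set. Analytic fields can do neither, and so these works leave open the following question.
\begin{quote}
{\bf(Q)} {\em If $b$ is real-analytic on $\overline\Omega$, or even polynomial, must $\lambda(A)$ have a finite or infinite limit as $A\to\infty$?}
\end{quote}
The answer is yes for $n=1$, by the results just quoted. To our knowledge it has not been known in any higher dimension.

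We answer (Q) negatively under periodic, Neumann, Robin and Dirichlet conditions. All our drifts come from the vector field $f\omega$ on $\T^2$, where
\begin{equation}\label{f}
\omega=(1,\alpha),\quad f=\rho_0f_0,\quad f_0(y)=\Big(\sin^2y_1+\sin^2\frac{y_2}2\Big)^2,\quad \rho_0(y)=1+N^4(1+\cos y_1)^2.
\end{equation}
This field vanishes only at $y^+=(0,0)$ and $y^-=(\pi,0)$. The parameters are subject to the following conditions.

\begin{assumption}\label{Ass}\leavevmode
\begin{itemize}
\item[(i)] $N$ is an integer larger than an absolute constant $N_0\ge16$.
\item[(ii)] $\alpha\in(1,3)$ is irrational and, for a certain $\varepsilon=\varepsilon(N)>0$, the inequality
\begin{equation}\label{dio}
|\alpha-p/q|<\varepsilon q^{-2}
\end{equation}
holds for infinitely many reduced fractions $p/q$ with $p$ even, and for infinitely many with $p$ odd.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem}
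The numbers $N_0$ and $\varepsilon$, and a further constant $K=K(N)$, are supplied by Proposition \ref{key}. Whatever the value of $\varepsilon$, condition (ii) holds for almost every $\alpha\in(1,3)$. It also holds for a dense set of rational multiples of $\sqrt2$; see Lemma \ref{arith}. In particular, $\alpha$ need not be a Liouville number.
\end{remark}

We shall apply our results to the logistic model
\begin{equation}\label{model}
\begin{cases}
U_t=\Delta U+Ab(x)\cdot\nabla U+U(m-U),&(t,x)\in(0,\infty)\times\Omega,\\
U=0,&(t,x)\in(0,\infty)\times\partial\Omega,\\
U(0,x)=U_0(x),&x\in\Omega,
\end{cases}
\end{equation}
where $m>0$ is a constant and $U_0\in C(\overline\Omega)$ is nonnegative, nonzero and vanishes on $\partial\Omega$.

The mechanism behind the results is as follows. At rates $A$ of order $q^5$, diffusion hides the difference between the slopes $\alpha$ and $p/q$, so the streamlines behave as if they were closed. A particle spends almost all of its time near $y^\pm$, and the flow is much slower at $y^-$ than at $y^+$. If $p$ is even, every closed streamline passes equally close to both points, and $y^-$ dominates on all of them. If $p$ is odd, some streamlines pass much closer to $y^+$, and the share of time spent there rises. Since both parities recur, this share never settles.

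To turn this picture into a proof we use a corrector along closed streamlines, together with barriers layered as in the construction of Kang, Peng and Zhou \cite{KPZ} for age-structured operators, which builds on \cite{PZhao,LLPZ}. Their super-solutions have three layers: an age profile where the flow accumulates, a monotone piece where the drift dominates, and a cap at the upstream end. The age profile is computed from a deliberately perturbed birth rate. The renewal condition then holds with room to spare, and this room absorbs errors that a shift of $\lambda$ cannot. Our corrector resembles this profile if we regard the parameter along a closed streamline as an age, and the closing of the streamline as a renewal condition. The room obtained by perturbing the corrector pays for the fact that the true streamlines do not close; see \eqref{room}. The three layers reappear in Lemma \ref{oddlem}.

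Some other ingredients also have a history. Lyapunov functions serve as barriers in \cite{DEF,LLZ}, and our correctors enter as in the perturbed test function method \cite{Ev}. Alternation between two types of behavior is the strategy of \cite{BXZZ}, where the drift is modified at each stage. Irrational torus flows with two stopping points are known to have divergent time averages for suitable data \cite{AG,KS}, and we borrow that geometry. Those results concern single trajectories without diffusion and are not used here.

Our examples in Euclidean domains need $n\ge3$, and none of our drifts is a gradient. We do not settle (Q) within the class of planar domains, or within the class of gradient fields.

Section \ref{MR} states the results. Section \ref{Pre} contains the comparison principle and the construction of the corrector. The theorems on \eqref{eig} are proved in Section \ref{LB}, and the theorem on \eqref{model} in Section \ref{AP}. The appendix verifies Remark \ref{rem}.

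\section{Main results}\label{MR}
Assumption \ref{Ass} is in force in all the theorems. If a reduced fraction $p/q$ satisfies \eqref{dio}, we call
\[
A=Kq^5
\]
an {\em even rate} or an {\em odd rate} according to the parity of $p$. There are arbitrarily large rates of both kinds.

\subsection{Results on the principal eigenvalue of \eqref{eig}}

\begin{theorem}[Periodic advection]\label{T1}
Let $\Omega=\T^2$ and $b=f\omega$. Then $\lambda(A)$ is bounded, and it converges as $A\to\infty$ if and only if $V(y^+)=V(y^-)$.
\end{theorem}

Thus one trigonometric polynomial drift with two zeros destroys convergence for an open and dense set of potentials.

Next, let $\Omega\subset\R^3$ be the toroidal shell given by
\begin{equation}\label{shell}
x_1+ix_2=\big(2+(1-d)\cos y_1\big)e^{iy_2},\quad x_3=(1-d)\sin y_1,\qquad y\in\T^2,\ 0<d<\tfrac12 .
\end{equation}
Here $d$ is the distance to the outer boundary, and the volume element is $J\,{\rm d}y\,{\rm d}d$ with $J=(1-d)(2+(1-d)\cos y_1)$. Define $b$ by
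\begin{equation}\label{bshell}
(b\cdot\nabla y_1,\,b\cdot\nabla y_2)=f(y)\omega,\qquad b\cdot\nabla d=-\frac1J\Big(L_0+\int_0^d\omega\cdot\nabla_y(Jf)(y,t)\,{\rm d}t\Big),
\end{equation}
where the constant $L_0$ is so large that $b\cdot\nabla d\le-1$. This field is analytic on $\overline\Omega$, and
\[
J\operatorname{div}b=\omega\cdot\nabla_y(Jf)+\partial_d(J\,b\cdot\nabla d)=0 .
\]
We write $V_0(y)$ for the restriction of $V$ to $\{d=0\}$.

\begin{theorem}[Incompressible advection]\label{T2}
Let $\Omega$ and $b$ be given by \eqref{shell} and \eqref{bshell}. Let $\cB=\partial_\nu+\beta$, where $\beta\ge0$ vanishes on the outflow boundary $\{d=0\}$. Then $\lambda(A)$ is bounded as $A\to\infty$, and it converges if and only if $V_0(y^+)=V_0(y^-)$.
\end{theorem}

Hence, without the tangency hypothesis of \cite{BHN,LL}, boundedness does not imply convergence even for analytic incompressible flows.

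We turn to polynomial drifts. On $\R^3$ put
\begin{gather*}
r^2=x_1^2+2x_2^2,\quad u=r^2-4,\quad v=5x_3,\quad s=u^2+v^2,\quad z=s-1,\\
\Pi=(x_1-2)^2+2x_2^2,\qquad \rho=1+N^4(1+v)^2,\\
X_1=(5vx_1,5vx_2,-2r^2u),\quad X_2=(-2x_2,x_1,0),\quad X_3=(5ux_1,5ux_2,2r^2v),\quad X_4=(0,0,sx_3),
\end{gather*}
and define
\begin{equation}\label{b}
b=\rho\,\Pi^2\Big[X_1+z^6X_4+\frac{\alpha}{\sqrt2}(10r^2-z^6uv)X_2\Big]+z^6(\rho-N+N^6z^2)X_3 .
\end{equation}
If $n>3$, we write $x'=(x_4,\dots,x_n)$ and append the components $(|x'|^2-2)x'$ to $b$. If $n=3$, we read $x'=0$. The field $b$ has degree at most $35$, and its coefficients are rational when $\alpha\in\sqrt2\,\mathbb Q$. Set
\[
\Sigma_j=\{x\in\R^n:\ s\le j,\ |x'|^2\le j\}.
\]
One checks that $\Sigma_{18}$ lies in the ball $B_6=\{|x|<6\}$. We assume below that $B_6\subset\Omega$, which every domain satisfies after a translation and a dilation.

\begin{theorem}[Polynomial advection, Neumann condition]\label{T3}
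Let $n\ge3$, $B_6\subset\Omega$, $\cB=\partial_\nu$, and let $b$ be given by \eqref{b}. Then
\[
\limsup_{A\to\infty,\ A\ \rm even}\lambda(A)\le\max_{\Sigma_1}V,\qquad
\liminf_{A\to\infty,\ A\ \rm odd}\lambda(A)\ge\inf_{\Omega\setminus\Sigma_{17}}V .
\]
\end{theorem}

For $\Omega=B_6$ and $V=s+|x'|^2$, all the data are polynomial and there is no limit. If instead $0\le V\le1$, with $V=0$ on $\Sigma_1$ and $V=1$ outside $\Sigma_{17}$, then the lower and upper limits are $\min V$ and $\max V$. No larger oscillation is possible, since $\min V\le\lambda(A)\le\max V$.

\begin{theorem}[Polynomial advection, Dirichlet or Robin condition]\label{T4}
Let $n$, $\Omega$ and $b$ be as in Theorem \ref{T3}. Let $\cB$ be the Dirichlet operator, or $\cB=\partial_\nu+\beta$ with $\beta>0$ on $\partial\Omega$. There are constants $c,C>0$ such that the following hold for large $A$.
\begin{itemize}
\item[\rm(i)] Along the even rates, $\lambda(A)\le\max_{\Sigma_1}V+o(1)$. If $V\equiv0$, then $0<\lambda(A)\le\exp(-cA^{1/15})$ at these rates.
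\item[\rm(ii)] Along the odd rates, $\lambda(A)\ge cA^{2/7}$.
\item[\rm(iii)] For all large $A$, $\lambda(A)\le CA^{2/7}$.
\end{itemize}
In particular, if $V\equiv0$, then $\liminf_{A\to\infty}\lambda(A)=0$ and $\limsup_{A\to\infty}\lambda(A)=\infty$.
\end{theorem}

Therefore the dichotomy of \cite{BHN} has no counterpart for general polynomial drifts, whatever condition replaces the existence of a first integral. Note also that $\lambda(A)/A\to0$ by (iii). The small-diffusion limit thus exists in our example, and the phenomenon differs from the non-convergence for small diffusion found in \cite{Zh} for Lipschitz drifts.

\subsection{Results on the nonlinear model \eqref{model}}

\begin{theorem}\label{T5}
Let $n$, $\Omega$ and $b$ be as in Theorem \ref{T3}, and let $m>0$. There are constants $c,C>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every large even rate $A$, all solutions of \eqref{model} converge as $t\to\infty$ to a unique positive equilibrium $U^*$, and
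\[
m-\exp(-cA^{1/15})\le U^*\le m\quad\text{on }\{s\le1,\ |x'|^2\le1/2\}.
\]
\item[\rm(ii)] For every large odd rate $A$, we have $U(t,x)\le C\|U_0\|_\infty\exp(-cA^{2/7}t)$ in $(0,\infty)\times\Omega$.
\end{itemize}
\end{theorem}

So for no growth rate $m$ is there a threshold beyond which a stronger current always has the same effect on the population.

\section{Preliminaries}\label{Pre}
We write $\cL=\Delta+Ab\cdot\nabla$. The letters $c,C$ denote positive constants independent of $A$, $p$ and $q$. The notation $\asymp$ is reserved for two-sided bounds with {\em absolute} constants; in particular, these do not depend on $N$.

\subsection{Generalized super/sub-solutions}
Recall that the principal eigenfunction $\varphi\in C^2(\overline\Omega)$ is positive in $\Omega$, and on $\overline\Omega$ except in the Dirichlet case.

\begin{definition}\label{def}
Let $\mu\in\R$. A {\em super-solution at level $\mu$} is a function $w\in C^2(\overline\Omega)$, positive on $\overline\Omega$, such that $-\cL w+Vw\ge\mu w$ and $\cB w\ge0$.

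A {\em generalized sub-solution at level $\mu$} is a nonzero, nonnegative function $w\in C(\overline\Omega)$ which is $C^2$ on the set $\{w>0\}$ and satisfies $-\cL w+Vw\le\mu w$ there. We require $\cB w\le0$ on $\partial\Omega\cap\{w>0\}$ and, in the Dirichlet case, that $w$ have compact support in $\Omega$.
\end{definition}

\begin{lemma}\label{comp}
If there is a super-solution at level $\mu$, then $\lambda(A)\ge\mu$. If there is a generalized sub-solution at level $\mu$, then $\lambda(A)\le\mu$.
\end{lemma}

\begin{proof}
Let $w$ be a generalized sub-solution and suppose that $\lambda(A)>\mu$. Scale $\varphi$ so that $\varphi-w\ge0$, with equality at a point $x_0$ where $w>0$. Then
\[
-\cL(\varphi-w)(x_0)\ge(\lambda(A)-\mu)w(x_0)>0 .
\]
This is impossible at an interior minimum. If $x_0\in\partial\Omega$, Hopf's lemma gives $\partial_\nu(\varphi-w)(x_0)<0$, contrary to $\cB(\varphi-w)\ge0$. The other assertion follows in the same way, by touching $w$ from below with a multiple of $\varphi$.
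\end{proof}

\subsection{Averages over closed orbits}
Fix a reduced fraction $p/q\in[1,3]$ and a number $0<\delta\le N^{-2}$. Put
\[
\omega'=(1,p/q),\qquad a_m=2\pi q,\qquad \eta(y)=qy_2-py_1\in\R/2\pi\Z,
\]
and let $|\eta|$ be the distance from $\eta$ to $0$ in $\R/2\pi\Z$. The level sets of $\eta$ are the closed orbits $\{y+a\omega':0\le a<a_m\}$. Moreover,
\[
\eta(y^+)=0,\qquad \eta(y^-)=p\pi,\qquad q^2\le|\nabla\eta|^2\le10q^2.
\]
Let $\fd(y)$ be the distance from $y$ to $\{y^+,y^-\}$. Since $f_0\asymp\fd^4$ and $|D^jf_0|\le C\fd^{4-j}$, the weight
\[
g=(f_0+\delta^4q^{-4})^{-1}
\]
satisfies
\begin{equation}\label{g}
g\asymp(\fd+\delta/q)^{-4},\qquad |D^jg|\le C(q/\delta)^jg\quad(j=1,2).
\end{equation}
For a function $H$ on $\T^2$ we define
\[
\Big(\oint H\Big)(y)=\int_0^{a_m}H(y+a\omega')\,{\rm d}a,\qquad
\langle H\rangle=\frac{\oint Hg/\rho_0}{\oint g/\rho_0}.
\]
Both depend only on $\eta(y)$. The second is a regularized time average along the flow of $f\omega'$.

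\begin{lemma}\label{avg}
There is an absolute constant $C_0\ge1$ such that the following hold.
\begin{itemize}
\item[\rm(i)] $q^3/C_0\le\oint g\le C_0(q/\delta)^3$ on every orbit.
\item[\rm(ii)] If $p$ is even and $q$ is large in terms of $N$, then $\langle\rho_0\rangle\le8$ on every orbit.
\item[\rm(iii)] If $p$ is odd, then $\langle\rho_0\rangle\ge N^4/C_0$ on the orbits with $|\eta|\le2N^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\oint g=I_++I_-$, where $I_\pm$ is the contribution of $\{\pm\cos y_1>0\}$, and represent $\eta$ in $(-\pi,\pi]$. The orbit crosses $\{\cos y_1>0\}$ in the $q$ segments
\[
\{(a,t_j+ap/q):|a|<\pi/2\},\qquad t_j=(\eta+2\pi j)/q\in(-\pi,\pi].
\]
On such a segment $|a|\le\fd$, $|t_j|\le\fd+3|a|$ and $\fd\le4|a|+|t_j|$, so $\fd\asymp|a|+|t_j|$. By \eqref{g} the segment contributes $\asymp(|t_j|+\delta/q)^{-3}$. The sum over $j$ is comparable to the term $j=0$. The translation by $(\pi,0)$ preserves $g$, exchanges the two halves of the torus and shifts $\eta$ by $p\pi$. Therefore
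\[
I_+\asymp q^3(|\eta|+\delta)^{-3},\qquad I_-\asymp q^3(|\eta-p\pi|+\delta)^{-3},
\]
which gives (i).

If $p$ is even, this translation preserves each orbit, so $I_+=I_-$. We have $\rho_0\le2$ in a neighborhood of $y^-$ depending only on $N$. On the rest of $\{\cos y_1<0\}$, $g\le1/f_0\le C(N)$. Hence, for large $q$,
\[
\oint g/\rho_0\ge\tfrac12\big(I_--2\pi qC(N)\big)\ge\tfrac14I_-,
\]
and (ii) follows.

If $p$ is odd and $|\eta|\le2N^{-2}$, then $I_-/I_+$ is at most an absolute constant times $N^{-6}$. Since $\rho_0\ge N^4$ on $\{\cos y_1>0\}$, we have $\oint g/\rho_0\le N^{-4}I_++I_-$. This proves (iii).
\end{proof}

\subsection{The construction of the corrector}
The next proposition is the core of the paper. It uses only the ellipticity bounds of the diffusion matrix, so it applies in all three geometries.

\begin{proposition}\label{key}
Let $\Theta\ge2$, and let $N$ be large in terms of $\Theta$. There are $K,\varepsilon,C>0$, depending only on $\Theta$ and $N$, with the following property. Suppose that $p/q\in[1,3]$ is reduced and satisfies \eqref{dio}, that $q$ is large, and that $A=Kq^5$. Then there is $\chi\in C^\infty(\T^2)$ with
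\begin{equation}\label{chi}
|D^j\chi|\le Cq^{3+j}\qquad(j=0,1,2)
\end{equation}
such that, at every point and for every symmetric matrix $\mathsf a$ with $\Theta^{-1}I\le\mathsf a\le\Theta I$, the quantity $\cM\chi=f\omega\cdot\nabla\chi+A^{-1}\tr(\mathsf aD^2\chi)$ satisfies
\begin{align}
\cM\chi+\Theta\rho_0-N/\Theta&\le-1-qf&&\text{if $p$ is even},\label{ev}\\
\cM\chi+\rho_0/\Theta-\Theta N&\ge1+qf&&\text{if $p$ is odd}.\label{od}
\end{align}
\end{proposition}

\begin{proof}
Put $H_0=\Theta\rho_0-N/\Theta$ if $p$ is even, and $H_0=\Theta N-\rho_0/\Theta$ if $p$ is odd. It suffices to find $\chi$ satisfying \eqref{chi} and
\begin{equation}\label{goal}
\cM\chi+H_0\le-1-qf,
\end{equation}
and then to change its sign in the odd case.

\medskip\noindent{\bf Step 1.} We first perturb $H_0$. We claim that there are $\delta_0>0$ and a smooth function $k$ on $\R/2\pi\Z$, depending only on $\Theta$, $N$ and the parity of $p$, such that $H=H_0+k(\eta)+3$ satisfies
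\begin{equation}\label{abc}
\text{(a) }H\le0\text{ where }\fd\le\delta_0/q,\qquad\text{(b) }\langle H\rangle\le-1,\qquad\text{(c) }\int k^+>10\Theta^2\int k^- .
\end{equation}
Here $k^\pm=\max\{\pm k,0\}$, and (b) is to hold on every orbit and for every $\delta\le N^{-2}$.

{\bf Case 1.1: $p$ is even.} Let $k_0=\Theta\max\rho_0+3$. Choose $k$ with values in $[-k_0,1]$, equal to $-k_0$ for $|\eta|\le4\delta_0$ and to $1$ for $|\eta|\ge8\delta_0$. For small $\delta_0$, (c) holds. As $\eta(y^\pm)=0$, the inequality $\fd\le\delta_0/q$ implies $|\eta|\le4\delta_0$, which gives (a). By Lemma \ref{avg}(ii), $\langle H\rangle\le8\Theta-N/\Theta+4$, and this is at most $-1$ for large $N$.

{\bf Case 1.2: $p$ is odd.} Take a smooth $\zeta$ with values in $[0,1]$, equal to $1$ for $|\eta|\le N^{-2}$ and to $0$ for $|\eta|\ge2N^{-2}$. Set $\delta_0=1/4$ and
\[
k=\frac{N^4\zeta}{C_0\Theta}-\Theta N-4,\qquad\text{so that}\qquad H=-1+\frac1\Theta\Big(\frac{N^4\zeta(\eta)}{C_0}-\rho_0\Big).
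\]
Lemma \ref{avg}(iii) gives (b). Within distance $\delta_0/q$ of $y^+$ we have $\rho_0\ge N^4$. Within this distance of $y^-$ we have $|\eta-\pi|\le1$, hence $\zeta=0$. This gives (a). Finally,
\[
\int k^+\ge2N^{-2}\Big(\frac{N^4}{C_0\Theta}-\Theta N-4\Big),\qquad\int k^-\le2\pi(\Theta N+4),
\]
so (c) holds for large $N$.

\medskip\noindent{\bf Step 2.} We construct the profile along the orbits. Observe that $1-f_0g=\delta^4q^{-4}g$ lies in $[0,1]$, and is at most $C(\delta/\delta_0)^4$ where $\fd\ge\delta_0/q$. By (a), we can fix $\delta\le N^{-2}$, independently of $q$, so that
\begin{equation}\label{small}
(1-f_0g)H\le1\quad\text{on }\T^2 .
\end{equation}
Define
\[
E=\frac{Hg}{\rho_0},\qquad\chi_1(y)=\int_0^{a_m}\Big(1-\frac a{a_m}\Big)E(y+a\omega')\,{\rm d}a .
\]
We have $|D^jH|\le Cq^j$, and so $|D^jE|\le Cq^jg$ by \eqref{g}. Lemma \ref{avg}(i) then gives
\begin{equation}\label{chi1}
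|D^j\chi_1|\le C_1q^{3+j}\qquad(j=0,1,2).
\end{equation}
Integration by parts in $a$ shows that $\omega'\cdot\nabla\chi_1=-E+a_m^{-1}\oint E$. By (b) and Lemma \ref{avg}(i),
\[
\frac1{a_m}\oint E=\frac{\langle H\rangle}{a_m}\oint\frac g{\rho_0}\le-c_1q^2,\qquad c_1=\frac1{2\pi C_0\max\rho_0}.
\]
Since $fE=f_0gH$, it follows from \eqref{small} that
\begin{equation}\label{room}
f\omega'\cdot\nabla\chi_1+H\le1-c_1q^2f .
\end{equation}

\medskip\noindent{\bf Step 3.} We remove the perturbation $k$ by means of diffusion across the orbits. By (c), the continuous function $\tilde k=k^+/(10\Theta)-\Theta k^-$ has positive mean. It therefore lies above a smooth function of mean zero, so there is a smooth periodic $\psi$ with $\psi''\le\tilde k$. Thus
\begin{equation}\label{psi}
\kappa\psi''\le k\qquad\text{for all }\kappa\in[\Theta^{-1},10\Theta].
\end{equation}
Using \eqref{chi1}, fix $K$ so large that $A^{-1}|\tr(\mathsf aD^2\chi_1)|\le1$ for both parities, and put
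\[
\chi=\chi_1+Kq^3\psi(\eta).
\]
Then \eqref{chi} holds. Moreover $\omega'\cdot\nabla\eta=0$, and $q^{-2}\,\mathsf a\nabla\eta\cdot\nabla\eta\in[\Theta^{-1},10\Theta]$. From \eqref{psi} and \eqref{room} we obtain
\[
f\omega'\cdot\nabla\chi+A^{-1}\tr(\mathsf aD^2\chi)+H_0\le f\omega'\cdot\nabla\chi_1+1+k(\eta)+H_0\le-1-c_1q^2f .
\]

\medskip\noindent{\bf Step 4.} We return to the true slope. No constant so far depends on $\varepsilon$. By \eqref{dio} and \eqref{chi},
\[
|f(\omega-\omega')\cdot\nabla\chi|\le C\varepsilon q^2f .
\]
Fix $\varepsilon$ with $C\varepsilon\le c_1/2$. Then \eqref{goal} holds once $c_1q\ge2$.
\end{proof}

\section{Limiting behaviors of the principal eigenvalue of \eqref{eig}}\label{LB}
From now on Proposition \ref{key} is used with the absolute constant $\Theta\ge9$ fixed in the proof of Lemma \ref{normal}. This determines $N_0$, $\varepsilon$ and $K$. At a large even or odd rate, $\chi$ denotes the corresponding corrector.

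\subsection{Limiting behavior for periodic advection}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{comp} with $w=1$ gives $\min V\le\lambda(A)\le\max V$. More generally, let $A\to\infty$ along a sequence, and let $\xi=\xi_A\in C^2(\T^2)$ tend to zero uniformly. Taking $w=1-\xi$, we find that
\begin{equation}\label{transfer}
\begin{aligned}
\cL\xi+V\le\mu+o(1)\ &\Longrightarrow\ \limsup\lambda(A)\le\mu,\\
\cL\xi+V\ge\mu-o(1)\ &\Longrightarrow\ \liminf\lambda(A)\ge\mu,
\end{aligned}
\end{equation}
where the terms $o(1)$ are uniform in space.

Put $\tau=(V(y^+)-V(y^-))/(4N^4)$ and $\Lambda(t)=V(y^-)+\tau(t-1)$. The function $V-\Lambda(\rho_0)$ vanishes at both zeros of $f$. Hence for each $\sigma>0$ there is $C_\sigma$ with
\begin{equation}\label{V}
|V-\Lambda(\rho_0)|\le\sigma+C_\sigma f .
\end{equation}

{\bf Case 1: $\tau\ne0$.} Let $\xi=\tau\chi/(\Theta A)$ at the even rates and $\xi=\tau\Theta\chi/A$ at the odd rates. By \eqref{chi}, $\|\xi\|_{C^1}=O(1/q)$. Suppose that $\tau>0$, and apply \eqref{ev} and \eqref{od} with $\mathsf a=I$. For large $q$ the term $qf$ absorbs $C_\sigma f$, so
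\[
\cL\xi+V\le\Lambda(N/\Theta^2)+\sigma\ \text{ at even rates},\qquad\cL\xi+V\ge\Lambda(\Theta^2N)-\sigma\ \text{ at odd rates}.
\]
As $\sigma$ is arbitrary, \eqref{transfer} yields
\[
\liminf_{A\to\infty}\lambda(A)\le\Lambda(N/\Theta^2)<\Lambda(\Theta^2N)\le\limsup_{A\to\infty}\lambda(A).
\]
If $\tau<0$, the same functions give $\cL\xi+V\ge\Lambda(N/\Theta^2)-\sigma$ at even rates and $\cL\xi+V\le\Lambda(\Theta^2N)+\sigma$ at odd rates. Now $\Lambda$ is strictly decreasing, so again there is no limit.

{\bf Case 2: $\tau=0$.} Since $1/f$ is not integrable, there is $\delta_1>0$ such that $R=\sigma/(f+\delta_1)$ has mean $\overline R\ge C_\sigma+1$. Take a trigonometric polynomial $R_1$ with the same mean and $|R_1-R|\le1$. Because $\alpha$ is irrational, the equation $\omega\cdot\nabla\chi_0=R_1-\overline R$ has a smooth solution, and
\[
f\omega\cdot\nabla\chi_0\le fR+(1-\overline R)f\le\sigma-C_\sigma f .
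\]
For $\xi=\pm\chi_0/A$, \eqref{V} gives $\pm(\cL\xi+V-V(y^-))\le2\sigma+o(1)$ as $A\to\infty$. Hence $\lambda(A)\to V(y^-)$.
\end{proof}

\subsection{Limiting behavior for incompressible advection}

\begin{proof}[Proof of Theorem \ref{T2}]
Regard a function $\xi(y)$ as a function on the shell. The coordinates \eqref{shell} are orthogonal, so $\partial_\nu\xi=0$ on $\partial\Omega$. Furthermore,
\begin{equation}\label{Lxi}
\cL\xi=Af\omega\cdot\nabla_y\xi+\tr(\mathsf aD_y^2\xi)+O(|\nabla_y\xi|),
\end{equation}
where $\mathsf a={\rm diag}\big((1-d)^{-2},(2+(1-d)\cos y_1)^{-2}\big)$ has its eigenvalues in $[1/9,4]$.

We claim that \eqref{transfer} remains true with $V_0$ in place of $V$. Given $\sigma>0$, there is $C_\sigma$ with $|V-V_0|\le\sigma+C_\sigma d^3$. Since $b\cdot\nabla d\le-1$, we also have
\[
\cL(d^4)\le Cd^2-4Ad^3\le o(1)-Ad^3 .
\]
If $\cL\xi+V_0\le\mu+o(1)$, take $w=1-\xi-32d^4$. For large $A$,
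\[
-\cL w+(V-\mu-2\sigma)w\le-\sigma+o(1)+(C+C_\sigma-32A)d^3\le0 .
\]
Moreover, $\cB w=0$ on $\{d=0\}$ and $w<0$ on $\{d=1/2\}$. So $w^+$ is a generalized sub-solution at level $\mu+2\sigma$. If $\cL\xi+V_0\ge\mu-o(1)$, take $w=1-\xi+A^{-1/2}d^4$. For large $A$ we have $w>0$, $\cB w\ge0$ and
\[
-\cL w+(V-\mu+2\sigma)w\ge\sigma-o(1)+(A^{1/2}-C_\sigma)d^3\ge0 .
\]
Lemma \ref{comp} proves the claim.

The choice $\xi=0$ shows that $\lambda(A)$ is bounded. All the functions $\xi$ used for Theorem \ref{T1} tend to zero in $C^1$, and Proposition \ref{key} covers the matrix in \eqref{Lxi}. Thus the inequalities in Cases 1 and 2 of that proof hold for $V_0$, up to terms $o(1)$, and the theorem follows from the claim.
\end{proof}

\subsection{Limiting behavior for polynomial advection}
Let $b$ be given by \eqref{b}. We show that the torus $\{z=0\}$ acts as a valve, closed at the even rates and open at the odd ones. We work in $\R^3$ unless $x'$ is mentioned.

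Direct computation gives $X_1\cdot\nabla s=X_2\cdot\nabla s=0$, $X_3\cdot\nabla s=20r^2s$ and $X_4\cdot\nabla s=2sv^2$. Hence
\begin{equation}\label{Gamma}
b\cdot\nabla z=z^6\Gamma,\qquad\Gamma=2sv^2\rho\,\Pi^2+20r^2s(\rho-N+N^6z^2).
\end{equation}
On $\{|z|\le1/2\}$ we use the coordinates $(y,z)\in\T^2\times[-1/2,1/2]$ defined by
\[
v+iu=\sqrt s\,e^{iy_1},\qquad x_1+i\sqrt2\,x_2=re^{iy_2}.
\]
The derivatives of $(y_1,y_2)$ along $X_1,X_2,X_3,X_4$ are $(10r^2,0)$, $(0,\sqrt2)$, $(0,0)$ and $(-uv,0)$, respectively. Therefore
\begin{equation}\label{tang}
(b\cdot\nabla y_1,\,b\cdot\nabla y_2)=\tilde f\omega,\qquad\tilde f=\rho\,\Pi^2(10r^2-z^6uv).
\end{equation}
We regard $\chi(y)$ as a function on $\{|z|\le1/2\}$.

\begin{lemma}\label{normal}
There is an absolute constant $\gamma>0$ such that
\begin{align}
\Gamma+A^{-1}\cL\chi&\le-\gamma\quad\text{on }\{|z|\le N^{-3}\}&&\text{at large even rates},\label{Ev}\\
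\Gamma+A^{-1}\cL\chi&\ge\gamma\quad\text{on }\{|z|\le N^{-2}\}&&\text{at large odd rates}.\label{Od}
\end{align}
\end{lemma}

\begin{proof}
Let $|z|\le N^{-2}$. We have
\[
\Pi=(r-2)^2+8r\sin^2\frac{y_2}2,\qquad r-2=\frac{\sqrt s\sin y_1}{r+2},
\]
so $\Pi^2\asymp f_0$. Also $|v-\cos y_1|\le|z|\le N^{-2}$, which gives $\rho_0/3\le\rho\le3\rho_0$. Thus $\tilde f=hf$ with $h\asymp1$, where we set $h=1$ at the zeros of $f$. In view of \eqref{Gamma}, we can fix an absolute constant $\Theta\ge9$ such that the matrix $\mathsf a=h^{-1}(\nabla y_i\cdot\nabla y_j)$ lies between $\Theta^{-1}I$ and $\Theta I$, and
\[
\frac\Gamma h\ge\frac{\rho_0}\Theta-\Theta N\ \text{ for }|z|\le N^{-2},\qquad
\frac\Gamma h\le\Theta f+\Theta\rho_0-\frac N\Theta\ \text{ for }|z|\le N^{-3}.
\]
By \eqref{tang} and \eqref{chi},
\[
\Gamma+A^{-1}\cL\chi=h\,(\cM\chi+\Gamma/h)+O(1/q).
\]
The lemma follows from \eqref{ev} and \eqref{od}.
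\end{proof}

If $F=F(z)$ is smooth and $G=z^6F'$, then \eqref{Gamma} gives the identity
\begin{equation}\label{id}
\cL(F+G\chi)=\Delta F+AG\,(\Gamma+A^{-1}\cL\chi)+\chi\,\cL G+2\nabla G\cdot\nabla\chi .
\end{equation}
We use it in each of the next two lemmas.

\begin{lemma}\label{evenlem}
At every large even rate there is a continuous function $w:\R^n\to[0,1]$, smooth where it is positive, such that
\[
-\cL w\le\exp(-cA^{1/15})\,w\quad\text{on }\{w>0\}.
\]
It equals $1$ on $\{s\le1,\ |x'|^2\le1/2\}$ and is supported in $\{s\le1+4q^{-2/3},\ |x'|\le1\}$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix a smooth nondecreasing function $\mathsf e$ with $\mathsf e(t)=0$ for $t\le0$ and $\mathsf e(t)=e^t$ for $t\ge1$. Let $M\ge2$, and let $T$ be a smooth function satisfying
\begin{equation}\label{T}
\cL T+|\nabla T|^2\le0,\quad|\nabla T|\le CA\qquad\text{where }0\le T\le M.
\end{equation}
Then $w=(1-e^{-M}\mathsf e(T))^+$ satisfies
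\begin{equation}\label{glue}
-\cL w\le CA^2e^{-M}w\quad\text{on }\{w>0\}=\{T<M\}.
\end{equation}
Indeed, $-\cL w=e^{-M}(\mathsf e'\cL T+\mathsf e''|\nabla T|^2)$ is nonpositive unless $0\le T\le1$. In that range it is at most $CA^2e^{-M}$, while $w\ge1/2$.

\medskip\noindent{\bf Step 2.} Let $n=3$ and $z_0=q^{-2/3}$. On the layer $\{z_0\le z\le4z_0\}$ put $Z=z+z^6\chi$. By \eqref{chi}, $|Z-z|\le C/q=o(z_0)$ and $|\nabla Z|\le C$ there. By \eqref{id} with $F=z$, and by \eqref{Ev},
\[
\cL Z\le C-\gamma Az^6+Cq^3(z^4+Az^{11})+Cq^4z^5\le-\gamma Kq+Cq^{2/3}.
\]
Hence $T=\kappa q(Z-2z_0)$ satisfies \eqref{T}, provided $\kappa>0$ is a small fixed constant and $q$ is large. Take $M=\kappa qz_0=\kappa q^{1/3}$. Then $T<0$ near $\{z=z_0\}$ and $T>M$ near $\{z=4z_0\}$. We may therefore extend the function $w$ of Step 1 by $1$ on $\{z\le z_0\}$ and by $0$ on $\{z\ge4z_0\}$. Since $M$ is a constant multiple of $A^{1/15}$, \eqref{glue} gives the assertion.

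\medskip\noindent{\bf Step 3.} Let $n>3$. Take $T=\frac A4(|x'|^2-\frac12)$ and $M=A/8$. For $\frac12\le|x'|^2\le1$ and all large $A$,
\[
\cL T+|\nabla T|^2\le\tfrac A4\big(2(n-3)-A|x'|^2\big)\le0 .
\]
Step 1 provides a function $\hat w(x')$, equal to $1$ for $|x'|^2\le1/2$ and to $0$ for $|x'|\ge1$, with
\begin{equation}\label{what}
-\cL\hat w\le CA^2e^{-A/8}\hat w\quad\text{on }\{\hat w>0\}.
\end{equation}
The variables in $\cL$ separate, so the product of $\hat w$ with the function of Step 2 has the required properties.
\end{proof}

\begin{lemma}\label{oddlem}
At every large odd rate there is $W\in C^\infty(\R^n)$, supported in $\Sigma_{18}$, such that
\[
0\le W\le C,\qquad\cL W\le C\ \text{ in }\R^n,\qquad\cL W\le-cA^{2/7}\ \text{ in }\Sigma_{17}.
\]
\end{lemma}

\begin{proof}
First let $n=3$. We put $z_1=N^{-2}$ and construct $W$ as a sum $W_1+W_2+W_3$.

\medskip\noindent{\bf Step 1.} We record some facts about the flow away from the torus. If $|z|\ge z_1/4$, then $N^6z^2\ge N$, so $\Gamma\ge s(2v^2\Pi^2+20r^2)$. As $\Pi\ge1$ for $r\le1$, on every bounded set we have
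\begin{equation}\label{out}
b\cdot\nabla s\ge c\,s|x|^2\qquad\text{where }|z|\ge z_1/4 .
\end{equation}
The right-hand side vanishes on the curve $\{s=0\}$ and at the origin, where $s=16$. To treat these places we use
\begin{equation}\label{s}
\Delta s\ge2,\qquad|\nabla s|^2\le Cs|x|^2,\qquad\min\{s,|s-16|\}\le Cs|x|^2\qquad\text{on }\{s\le18\}.
\end{equation}
The first inequality holds because $\Delta s=2|\nabla u|^2+12u+50$ and $u\ge-4$. For the others, note that $s\le1$ implies $|x|\ge1$. They then follow from
\[
|\nabla s|^2=4u^2|\nabla u|^2+100v^2,\qquad v^2\le\min\{s,25|x|^2\},\qquad|s-16|\le C|x|^2 .
\]

\medskip\noindent{\bf Step 2.} We define the three layers. Fix a smooth function $F_1$ on $\R$ with
\[
F_1'<0,\qquad F_1''(0)<0,\qquad F_1'(t)=-t^{-6}\ \text{ for }|t|\ge1,\qquad F_1(+\infty)=0,
\]
and put $G_1=t^6F_1'$. The function $F_1''$ is bounded and is negative near $0$. The function $G_1$ is nonpositive and is bounded away from zero outside any neighborhood of $0$. Since $|\nabla z|\asymp1$ on $\{|z|\le1/2\}$, we can fix $L$ so large that
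\begin{equation}\label{L}
|\nabla z|^2F_1''(t)+\gamma L^7G_1(t)\le-c_2<0\qquad\text{for }t\in\R,\ |z|\le1/2 .
\end{equation}
Set $\ell=LA^{-1/7}$, $F(z)=F_1(z/\ell)$ and $G=z^6F'=\ell^5G_1(z/\ell)$. Note that
\begin{equation}\label{ell}
\ell^5q^3=O(q^{-4/7}),\qquad\ell^6q^4=O(q^{-2/7}).
\end{equation}
Let $\zeta(z)\in[0,1]$ be smooth, equal to $1$ for $|z|\le z_1/2$ and to $0$ for $|z|\ge z_1$. The profile at the torus is
\[
W_1=\begin{cases}F+G\chi,&|z|\le z_1/2,\\ F_1(\pm\infty)+\ell^5\zeta(z)\big(\tfrac15z^{-5}-\chi\big),&\pm z\ge z_1/2.\end{cases}
\]
The two formulas agree for $\ell\le|z|\le z_1/2$. So $W_1$ is smooth, and it is locally constant on $\{|z|\ge z_1\}$.

The monotone piece is $W_2=\Phi(s)$, where $\Phi$ is a fixed smooth nonincreasing function such that
\[
\Phi'=0\ \text{ if }|z|\le z_1/4,\qquad\Phi'=-1\ \text{ if }|z|\ge z_1/2\text{ and }s\le17,\qquad\Phi=0\ \text{ if }s\ge18 .
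\]
By \eqref{out}, $\cL W_2\le C$ everywhere, and $\cL W_2\le C-cAs|x|^2$ where $\Phi'=-1$.

The caps are given by
\[
W_3=\vartheta(A^{1/3}s)+\vartheta\big(A^{1/3}(s-16)\big),
\]
where $\vartheta$ is smooth and nonincreasing, $\vartheta'=-1$ on $[-1,1]$, $\vartheta'=0$ outside $[-2,2]$, and $\vartheta(2)=0$.

The sum $W$ is bounded uniformly in $A$ and vanishes for $s\ge18$. It is nonnegative, because $W_2,W_3\ge0$, $W_1\ge-o(1)$ by \eqref{ell}, and $W_2\ge15$ on the support of $W_1$.

\medskip\noindent{\bf Step 3.} We estimate $\cL W$. Where $s\ge17$, we have $\cL W=\cL W_2\le C$. Three regions remain, and $W_3$ is constant in the first two.

{\bf Case 3.1: $|z|\le z_1/2$.} Since $G_1'$ is supported in $[-1,1]$ and $A\ell^7=L^7$, we have $|\nabla G|\le C\ell^4$ and $|\cL G|\le C\ell^3$. As $G\le0$, \eqref{id} and \eqref{Od} give
\[
\ell^2\cL W_1\le|\nabla z|^2F_1''(z/\ell)+\gamma L^7G_1(z/\ell)+C(\ell+\ell^5q^3+\ell^6q^4).
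\]
By \eqref{L} and \eqref{ell}, the right-hand side is at most $-c_2/2$ for large $q$. Thus $\cL W\le-cA^{2/7}$.

{\bf Case 3.2: $z_1/2\le|z|\le z_1$.} By \eqref{Od},
\[
\cL\big(\tfrac15z^{-5}-\chi\big)=O(1)-A(\Gamma+A^{-1}\cL\chi)\le0 .
\]
Only the terms containing derivatives of $\zeta$ remain, and they give $\cL W_1\le C\ell^5(Aq^3+q^4)=o(A)$. Since $\cL W_2\le C-cA$ here, we obtain $\cL W\le-cA$.

{\bf Case 3.3: $|z|\ge z_1$ and $s\le17$.} Here $\cL W_1=0$. Let $S=\{\min\{s,|s-16|\}\le A^{-1/3}\}$. By \eqref{out} and \eqref{s}, $\cL s\ge2$, and so
\[
\cL W_3\le-2A^{1/3}\mathbf 1_S+CA^{2/3}s|x|^2 .
\]
Adding the bound for $\cL W_2$, we get $\cL W\le C-2A^{1/3}\mathbf 1_S-cAs|x|^2$. Outside $S$, \eqref{s} gives $As|x|^2\ge cA^{2/3}$. Hence $\cL W\le-A^{1/3}$ throughout this region, and the lemma is proved for $n=3$.

\medskip\noindent{\bf Step 4.} If $n>3$, multiply $W$ by $\hat\zeta(|x'|^2)$, where $\hat\zeta$ is smooth and nonincreasing, equal to $1$ on $[0,17]$ and to $0$ on $[18,\infty)$. Since $b\cdot\nabla|x'|^2\ge0$ for $|x'|^2\ge2$, we have $\cL\hat\zeta\le C$. The conclusion follows from $\cL(W\hat\zeta)=\hat\zeta\,\cL W+W\cL\hat\zeta$ and $W\ge0$.
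\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The function of Lemma \ref{evenlem} has compact support in $\Omega$. By the continuity of $V$, it is a generalized sub-solution at level $\max_{\Sigma_1}V+o(1)$. This gives the first inequality.

At the odd rates take $w=1+A^{-1/7}W$, which equals $1$ near $\partial\Omega$. By Lemma \ref{oddlem},
\[
\frac{-\cL w+Vw}w\ge\begin{cases}cA^{1/7}-C&\text{in }\Sigma_{17},\\ V-CA^{-1/7}&\text{in }\Omega\setminus\Sigma_{17}.\end{cases}
\]
Lemma \ref{comp} gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) The upper bounds follow from Lemmas \ref{evenlem} and \ref{comp} as above. For $V\equiv0$, the maximum principle gives $\lambda(A)>0$.

(ii) Fix a smooth nondecreasing function $\Phi_1$ with $\Phi_1'=0$ on $[0,16]$ and $\Phi_1'=1$ on $[17,\infty)$. Put
\[
\Psi=C_3-\Phi_1(s)-\Phi_1(|x'|^2).
\]
We choose the constant $C_3$ so large that $\Psi\ge1$ on $\overline\Omega$ and $\cB\Psi\ge0$. In the Robin case this is possible because $\beta>0$. By \eqref{out} and the form of the drift in $x'$, we have $\cL\Psi\le C$ in $\Omega$ and $\cL\Psi\le C-cA$ in $\Omega\setminus\Sigma_{17}$. Therefore, at large odd rates, $\overline w=W+\Psi$ satisfies
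\begin{equation}\label{wbar}
1\le\overline w\le C,\qquad\cB\overline w\ge0,\qquad-\cL\overline w\ge c_3A^{2/7}\overline w\ \text{ in }\Omega
\end{equation}
for some $c_3>0$. Hence $\lambda(A)\ge c_3A^{2/7}+\min V$.

(iii) Put $t=A^{1/7}z$, and let $w=(1-t^2)^2$ for $|t|<1$ and $w=0$ elsewhere. For large $A$ and $|t|<1$,
\begin{align*}
A^{-2/7}\cL w&=|\nabla z|^2\big(8-12(1-t^2)\big)-4t(1-t^2)\big(A^{-1/7}\Delta z+t^6\Gamma\big)\\
&\ge c-C(1-t^2)\ge-\frac{C^2}{4c}\,w .
\end{align*}
If $n>3$, multiply $w$ by the function $\hat w$ of \eqref{what}. We obtain a generalized sub-solution with compact support, at a level $O(A^{2/7})$.
\end{proof}

\section{Analysis on the model \eqref{model}}\label{AP}
In this section $\lambda(A)$ is the Dirichlet eigenvalue with $V\equiv0$. We use the classical threshold result for the logistic equation \cite[Section 3.2]{CC}: if $\lambda(A)<m$, then \eqref{model} has a unique positive equilibrium, and it attracts every nonnegative nonzero solution.

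\begin{proof}[Proof of Theorem \ref{T5}]
(i) Let $w$ be given by Lemma \ref{evenlem}, and put $\sigma=\exp(-cA^{1/15})$ with the constant of that lemma. Then $\lambda(A)\le\sigma<m$ for large $A$. So $U^*$ exists and attracts all solutions, and $U^*\le m$ by the maximum principle.

Let $\kappa>0$ be the largest number with $\kappa w\le U^*$. Equality holds at a point $x_0\in\Omega$ where $w>0$, and there
\[
0\le\cL(U^*-\kappa w)\le-U^*(m-U^*)+\sigma U^* .
\]
Thus $\kappa\ge U^*(x_0)\ge m-\sigma$. It follows that $U^*\ge m-\sigma$ on $\{w=1\}$.

(ii) Let $\overline w$ be as in \eqref{wbar}. As soon as $c_3A^{2/7}\ge2m$, the function
\[
\|U_0\|_\infty\,\overline w(x)\exp\big(-\tfrac12c_3A^{2/7}t\big)
\]
is a super-solution of \eqref{model}. The parabolic comparison principle completes the proof.
\end{proof}

\section{Appendix}

\begin{lemma}\label{arith}
For $\varepsilon>0$, let $\mathcal A_\varepsilon$ be the set of numbers $\alpha$ satisfying Assumption \ref{Ass}(ii). Then $\mathcal A_\varepsilon$ has full measure in $(1,3)$, and $\mathcal A_\varepsilon\cap\sqrt2\,\mathbb Q$ is dense in $(1,3)$.
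\end{lemma}

\begin{proof}
Let $a_j$ be the partial quotients of $\alpha$ and $p_j/q_j$ its convergents. We use three standard facts; see \cite[Chapter 3]{EW}. First, $|\alpha-p_j/q_j|<1/(a_{j+1}q_j^2)$. Second, $p_{j+2}=a_{j+2}p_{j+1}+p_j$, and consecutive numerators are coprime. Third, by the ergodicity of the Gauss map, for almost every $\alpha$ each finite block of positive integers occurs infinitely often in $(a_j)$.

Fix an odd integer $B>1/\varepsilon$. Whenever $a_{j+1}=a_{j+2}=a_{j+3}=B$, the convergents with indices $j,j+1,j+2$ satisfy \eqref{dio}. Since $p_{j+2}\equiv p_{j+1}+p_j\pmod 2$, both parities occur among their numerators. This proves the first assertion.

Let $O$ be the set of $\alpha\in(1,3)$ such that $|p^2-\alpha^2q^2|<\varepsilon$ holds for some positive reduced fraction with $p$ even, and for another with $p$ odd. The set $O$ is open. It contains $\mathcal A_{\varepsilon/6}$, so it is dense. It remains to show that every $\alpha=\sqrt2\,k/l\in O$, with $k,l$ positive integers, belongs to $\mathcal A_\varepsilon$.

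Pell's equation $P^2-2Q^2=1$ has infinitely many positive solutions with $Q$ divisible by $2kl$. Given one of them and a fraction $p/q$ as in the definition of $O$, put
\[
\begin{pmatrix}\tilde p\\ \tilde q\end{pmatrix}=\begin{pmatrix}P&2Qk/l\\ Ql/k&P\end{pmatrix}\begin{pmatrix}p\\ q\end{pmatrix}.
\]
The matrix has integer entries and determinant one, is congruent to the identity modulo $2$, and preserves the form $p^2-\alpha^2q^2$. Hence $\tilde p/\tilde q$ is reduced, $\tilde p\equiv p\pmod2$, and
\[
\tilde q^{\,2}\,|\alpha-\tilde p/\tilde q|=\frac{|p^2-\alpha^2q^2|}{\alpha+\tilde p/\tilde q}<\varepsilon .
\]
This gives infinitely many solutions of \eqref{dio} of each parity.
\end{proof}

\end{document}
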